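# The Complexity of the Stochastic Target Discounted-Sum Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stochastic target discounted-sum problem asks for the probability that the integer rewards emitted by a finite Markov chain have discounted sum exactly $t$. For a discount factor $\lambda=p/q$ and a target $t=a/b$, Bertrand, Ghorpade, Rajasekaran, Rubin and Vardi compute it in time polynomial in the chain and in the numerical values of $b$, $q$ and the largest absolute reward $\mu$.

We make the dependence on $b$ and $q$ polylogarithmic. Our algorithm is polynomial in the input length and in $\kappa=\min\{\mu,|\Sigma|^{\log_q\mu}\}$, where $\Sigma$ is the set of rewards. In particular, it takes polynomial time for unary rewards. The dependence on $\kappa$ is unconditionally optimal up to a polynomial. Comparing the probability with a rational is PSPACE-complete for every fixed rational $\lambda$.

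We also determine all real discount factors for which the probability is always rational and computable in pseudo-polynomial time. The exceptions are exactly the algebraic numbers with a conjugate of modulus one.

## 1 Introduction

**Discounted sums and the stochastic TDS problem.** For a discount factor $\lambda\in(0,1)$, a sequence of rewards $d_0d_1\cdots$ has discounted sum $\sum_i d_i\lambda^i$. The target discounted-sum problem (TDS), studied by Boker, Henzinger and Otop [7], asks whether a given value is the discounted sum of a sequence over a given alphabet. Its decidability is open. Bertrand et al. [5] introduced a probabilistic version.

> **Problem 1 (Stochastic TDS).**
> **Given:** a finite alphabet $\Sigma\subset\mathbb Z$, a rational $\lambda=p/q\in(0,1)$, a rational $t=a/b$, and a finite Markov chain $C$ over $\Sigma$.
> **Compute:** the probability that $C$ emits a word with discounted sum $t$.

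Their main theorem states that this probability is rational and computable in time polynomial in $|C|\cdot|\Sigma|\cdot bq^2\mu$, where $\mu$ is the largest absolute value of a reward. The bound is exponential in the length of each of $b$, $q$ and $\mu$. It is exponential even over the alphabet $\{0,1\}$.

**The cost of the problem.** We show that only the rewards are a source of exponential cost. Theorem 2 solves Problem 1 in time polynomial in the binary input length and in
$$\kappa=\min\{\mu,\ |\Sigma|^{\log_q\mu}\}.$$
The problem is therefore in polynomial time if the rewards are written in unary, or if they have a bounded number of digits in base $q$. It is also in polynomial time for two arbitrary rewards.

As in [5], we use an automaton that stores the discounted sum still to be collected. The new observation is that a target with positive probability has a short period. The values reachable by the automaton then lie in few cosets of $\mathbb Z$, however large $b$ is, and the last few letters determine them modulo a power of $q$.

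Theorem 3 shows that the remaining dependence is necessary. The answer can have $\kappa^{1/4}$ bits, and for fixed $\lambda$ it can have $\Omega(\mu)$ bits. Already with three rewards, deciding whether it is positive is PSPACE-complete.

**Arbitrary discount factors.** Theorem 9 treats every real $\lambda\in(0,1)$. Transcendental factors admit a polynomial-time algorithm. Algebraic factors with no conjugate of modulus one behave like rational ones. For every other factor, a fixed four-state graph carries rational transition probabilities for which the answer is either irrational or doubly exponentially long.

**TDS objectives in Markov decision processes.** The improved bound carries over to the minimal probability of hitting the target in a Markov decision process (Corollary 12).

**More related work.** Tracking the remaining sum and analysing its denominators goes back to [7], which also gives a PSPACE algorithm for finite words. Automata on such values appear in [3, 5]. The zero–one law we need (Lemma 7) and its proof are from [5]. Grabner [11] proved a related dichotomy for Parry measures in Pisot bases.

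For integer $1/\lambda$, closely related non-stochastic problems are known to be PSPACE-complete. Cadilhac, Chistikov and Zetzsche [9] treat rational subsets of Baumslag–Solitar groups. Tang, Zhang and Xia [13] treat TDS with $\lambda=1/q$, $q\ge3$, by encoding a queue in the digits. Our hardness proof uses the same queue idea, and for $\lambda=1/q$ it is a variant of those results. The undiscounted analogue of Problem 1 is studied by Haase and Kiefer [12].

Conjugates of modulus one are a familiar obstacle in numeration. In their absence, finite representations of zero are recognized by a finite automaton [1], and Lemma 10 builds on the standard argument of bounding all conjugates. Infinite representations of zero, by contrast, are $\omega$-regular for all alphabets only in Pisot bases [10].

## 2 Preliminaries

**Words.** Let $\Sigma\subset\mathbb Z$ be finite and non-empty, and put $\mu=\max(\{1\}\cup\{|d|:d\in\Sigma\})$. For a finite or infinite word $w$, let $\mathrm{DS}(w)=\sum_{i\ge0} w[i]\lambda^i$. An infinite word has *period* $h\ge1$ if $w[i+h]=w[i]$ for all large $i$. It is then *ultimately periodic*, and
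$$(1-\lambda^h)\,\mathrm{DS}(w)\in\mathbb Z[\lambda].\tag{1}$$
Let $L_t=\{w\in\Sigma^\omega:\mathrm{DS}(w)=t\}$, and let $U_t$ be the set of ultimately periodic words in $L_t$.

The *residual* of a word $u$ of length $i$ is
$$\operatorname{res}(u)=\frac{t-\mathrm{DS}(u)}{\lambda^{i}}=\lambda^{-i}t-\sum_{j=1}^{i}u[i-j]\,\lambda^{-j}.\tag{2}$$
Thus $\operatorname{res}(ud)=(\operatorname{res}(u)-d)/\lambda$. If $uw\in L_t$, then $\operatorname{res}(u)=\mathrm{DS}(w)$. Conversely, an infinite word whose prefixes have bounded residuals belongs to $L_t$.

**Automata.** A *safety automaton* $\mathcal A$ is a finite deterministic automaton with a rejecting sink $\bot$. Its language $L(\mathcal A)$ consists of the infinite words whose run avoids $\bot$. Its number of states is $|\mathcal A|$.

**Markov chains.** A Markov chain $C$ has a finite state set $S$, an initial state, and for each state a rational probability distribution on $\Sigma\times S$. This distribution selects the emitted letter and the next state. Paths use only transitions of positive probability. Parallel transitions with different letters are allowed. They can be removed, as required in [5], by storing the last letter in the state.

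We write $\mathbb P_C(L)$ for the probability that the emitted word lies in $L$, and $\mathbb P_s(L)$ when the chain starts in $s$. Almost every path enters a bottom strongly connected component (BSCC) [2, Chap. 10].

Throughout, $n$ is the length of the instance, with **all numbers in binary**. Computing a probability means writing it as a fraction in binary. The following facts are standard.

**Proposition 1.** *For a chain $C$ and a safety automaton $\mathcal A$, the number $\mathbb P_C(L(\mathcal A))$ is a fraction with $|\mathcal A|\cdot|C|^{O(1)}$ bits. It can be computed in polynomial time, and compared with a given rational in polylogarithmic space.*

Indeed, form the product of $C$ and $\mathcal A$, and discard the states that cannot reach $\bot$. The probabilities of reaching $\bot$ solve a nonsingular linear system with at most $|S||\mathcal A|$ unknowns [2, Chap. 10]. After clearing denominators row by row, its entries have $O(|C|)$ bits. Cramer's rule and Hadamard's inequality give the size bound. Graph reachability and integer determinants are computable in polynomial time and in polylogarithmic space [4, 8].

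## 3 Rational discount factors

In this section $\lambda=p/q$ and $t=a/b$ are in lowest terms, and $\kappa=\min\{\mu,|\Sigma|^{\log_q\mu}\}$.

**Theorem 2 (Upper bound).** *The probability $\mathbb P_C(L_t)$ is a fraction with $\kappa\cdot n^{O(1)}$ bits, computable in time polynomial in $n\cdot\kappa$. It is computable in polynomial time in each of the cases $\mu\le n^{O(1)}$, $\mu\le q^{O(1)}$, and $|\Sigma|=2$.*

**Theorem 3 (Optimality).** *Let $\lambda=p/q\in(0,1)$.*

1. *For all integers $2\le r\le q$ and $m\ge1$, there is an instance with $t=0$, $|\Sigma|\le r^2$ and $q^m\le\mu<q^{m+1}$, of length polynomial in $r$, $m$ and $\log q$, whose answer has a denominator of at least $mr^m$ bits. This number is at least $\kappa^{1/4}$, and for $r=q$ it is at least $\mu/q$.*
2. *Deciding whether $\mathbb P_C(L_t)>\theta$, for a given rational $\theta$, is in PSPACE, even if $\lambda$ is part of the input. It is PSPACE-hard for every fixed $\lambda$, even if $t=\theta=0$ and $|\Sigma|=3$.*

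Theorem 2 rests on two lemmas. The first says that only ultimately periodic words matter. It holds for all real $\lambda\in(0,1)$ and $t$.

**Lemma 4.**

1. *If $\mathbb P_C(L_t)>0$, then $U_t$ contains a word with a period $h\le|S|$.*
2. *If a safety automaton satisfies $U_t\subseteq L(\mathcal A)\subseteq L_t$, then $\mathbb P_C(L(\mathcal A))=\mathbb P_C(L_t)$.*

Such automata are obtained by discarding residuals that no ultimately periodic word can realize.

**Definition 5 (Filtered automaton).** A *filter* is a bounded set $Z\subset\mathbb R$ containing the discounted sum of every ultimately periodic word over $\Sigma$. A finite word is *live* if the residuals of all its prefixes, including the empty word and itself, lie in $Z$. Let $R$ be the set of residuals of live words.

If $R$ is finite, the automaton $\mathcal A_Z$ has states $R\cup\{\bot\}$ and starts in $t$, or in $\bot$ if $t\notin Z$. On the letter $d$ it moves from $z$ to $(z-d)/\lambda$ if this number is in $Z$, and to $\bot$ otherwise.

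By the remarks following (2), we have $U_t\subseteq L(\mathcal A_Z)\subseteq L_t$. For rational $\lambda$ we take
$$Z=\Bigl\{z\in\mathbb Q:\ |z|\le\frac{\mu}{1-\lambda}\text{ and the denominator of }z\text{ is coprime to }p\Bigr\}.$$
This is a filter, since (1) gives $(q^h-p^h)\mathrm{DS}(w)\in\mathbb Z[1/q]$ for a word of period $h$. By (2), every $z\in R$ satisfies $bz\in\mathbb Z[1/p]$. Its denominator is coprime to $p$, and $1/(1-\lambda)\le q$, so
$$R\subseteq \tfrac1b\mathbb Z\cap[-\mu q,\mu q].\tag{3}$$
The second lemma shows that $R$ is much smaller whenever the answer can be positive.

**Lemma 6 (Few residuals).** *Suppose that $U_t$ contains a word of period $h$, and let $e=\lceil\log_2b\rceil$. For every integer $k\ge0$,*
$$|R|\le(e+k+1+h)\,|\Sigma|^k\,(1+2\mu q^{-k}).$$

*Proof of Theorem 2.* Evaluate the bound of Lemma 6 with $h=|S|$, at $k=0$ and at $k=\lceil\log_q\mu\rceil$. Let $N$ be the smaller value. The first value is at most $\mu\, n^{O(1)}$ and the second is at most $|\Sigma|^{\log_q\mu}n^{O(1)}$. Hence $N\le\kappa\, n^{O(1)}$.

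Construct $\mathcal A_Z$ by breadth-first search from its initial state. By (3), each step handles numbers of polynomial length. If more than $N$ residuals appear, stop and return $0$. This is correct by Lemma 6 and Lemma 4(1). Otherwise return $\mathbb P_C(L(\mathcal A_Z))$, which is correct by Lemma 4(2). Proposition 1 gives the bounds on time and size.

In the first two special cases, $\kappa\le n^{O(1)}$. If $\Sigma=\{d_0,d_1\}$, replace each $d_i$ by $i$ and the target by $\bigl(t-d_0/(1-\lambda)\bigr)/(d_1-d_0)$. The probability is unchanged, and now $\mu=1$. ∎

We prove the two lemmas next, and then Theorem 3.

### 3.1 Ultimately periodic words suffice

Here $\lambda\in(0,1)$ and $t$ are arbitrary reals. We include the proof of the following zero–one law for completeness.

**Lemma 7 ([5]).** *If $C$ is strongly connected, then either $\mathbb P_C(L_t)=0$ or every path of $C$ has discounted sum $t$.*

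*Proof.* Suppose that $\mathbb P_C(L_t)>0$. For each state $s$, only finitely many of the disjoint events $L_x$ have probability above a given positive number. So $\mathbb P_s(L_x)$ attains a positive maximum over all pairs $(s,x)$.

The number $\mathbb P_s(L_x)$ is a weighted average of the numbers $\mathbb P_{s'}(L_{(x-d)/\lambda})$ over the transitions $(d,s')$ from $s$. Hence every successor of a maximizing pair $(s,x)$ is maximizing. Along any path from $s$, the residuals for the target $x$ therefore remain bounded by $\mu/(1-\lambda)$. So every path from $s$ has sum $x$.

The initial state is reachable from $s$, so all paths from it also have a common sum. This sum must be $t$. ∎

*Proof of Lemma 4.* Consider the countably many finite paths that end on first entering a BSCC. By Lemma 7, after each of them either the total sum is $t$ with probability zero, or every continuation gives total sum $t$. Thus almost every path $\pi$ with sum $t$ has a prefix all of whose continuations have total sum $t$.

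Any longer prefix of $\pi$ can be extended to a path that eventually repeats a simple cycle. That path emits a word of $U_t$ with a period at most $|S|$, which proves (1). The automaton in (2) accepts this word, so it avoids $\bot$ on the chosen prefix. As the prefix can be arbitrarily long, it accepts the word emitted by $\pi$. Together with $L(\mathcal A)\subseteq L_t$, this proves (2). ∎

### 3.2 Counting residuals

*Proof of Lemma 6.* By (1), the number $(q^h-p^h)t$ lies in $\mathbb Z[1/q]$. Its denominator divides $b$, so every prime occurs in it with exponent at most $e$. Hence $q^e(q^h-p^h)t\in\mathbb Z$. For $i\ge e$ we obtain
$$\lambda^{-i-h}t-\lambda^{-i}t=\frac{q^i(q^h-p^h)t}{p^{i+h}}\in\mathbb Z[1/p].\tag{4}$$

Say that two live words have the same *type* if both of the following hold:

- their lengths are equal, or are both at least $e+k+1$ and congruent modulo $h$;
- they end in the same $k$ letters, or are equal if they have fewer than $k$ letters.

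There are at most $(e+k+1+h)|\Sigma|^k$ types. A word of length at most $k$ is alone in its type.

Two longer words of the same type can be written $udx$ and $u'd'x$, with $d,d'\in\Sigma$ and $|x|=k$. The lengths of $u$ and $u'$ are equal, or are both at least $e$ and congruent modulo $h$. By (2) and (4), $\operatorname{res}(u)-\operatorname{res}(u')\in\mathbb Z[1/p]$. Therefore
$$\operatorname{res}(udx)-\operatorname{res}(u'd'x)=(q/p)^{k+1}\bigl(\operatorname{res}(u)-\operatorname{res}(u')-d+d'\bigr)\in q^{k+1}\mathbb Z[1/p].$$
Both words are live, so the left side has a denominator coprime to $p$. It is thus an integer, and since $\gcd(p,q)=1$ it is a multiple of $q^{k+1}$.

All residuals lie in an interval of length $2\mu q$. So each type contributes at most $1+2\mu q^{-k}$ of them. ∎

### 3.3 Lower bounds and polynomial space

A *queue graph* with parameters $r$ and $m$ is a finite directed graph whose edges are labelled by pairs $(a,c)\in\{0,\dots,r-1\}^2$. It has an initial vertex and a different final vertex with no outgoing edge.

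Consider a path from the initial to the final vertex, with labels $(a_0,c_0),\dots,(a_{N-1},c_{N-1})$. Put $a_i=c_i=0$ for all other $i\in\mathbb Z$. The path is *valid* if $a_i=c_{i-m}$ for all $i$. In other words, each edge removes $a$ from the front of a queue of $m$ digits and appends $c$, and the queue contains only zeros at the start and at the end.

We turn the graph into a Markov chain as follows.

- At a non-final vertex, with probability $1/2$ the chain follows a uniformly chosen edge. The edge $(a,c)$ emits $q^ma-p^mc$.
- Otherwise, or if there is no edge, the chain emits $0$ and enters a trap.
- The trap emits $0$ or $q^m$, each with probability $1/2$, forever.
- The final vertex emits $0$ forever.

**Lemma 8.** *If $2\le r\le q$, then $\mathbb P_C(L_0)$ is the total probability of the valid paths.*

*Proof.* Almost every path reaches the trap or the final vertex. By Lemma 7, the paths that reach the trap and have sum $0$ form a null set. A path to the final vertex has sum
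$$q^m\sum_i(a_i-c_{i-m})\lambda^i.$$
The coefficients $a_i-c_{i-m}$ are smaller than $q$ in absolute value. A nonzero integer polynomial with root $p/q$ has leading coefficient divisible by $q$. So the sum vanishes exactly when the path is valid. ∎

*Proof of Theorem 3(1).* We use the queue as an $m$-digit counter in base $r$, least significant digit first. The non-final vertices are pairs $(j,\gamma)$ of a position $0\le j<m$ and a carry $\gamma\in\{0,1\}$. The initial vertex is $(0,1)$.

For every digit $a$, the vertex $(j,\gamma)$ has an edge labelled $(a,(a+\gamma)\bmod r)$. Put $\gamma'=\lfloor(a+\gamma)/r\rfloor$. If $j<m-1$, this edge leads to $(j+1,\gamma')$. If $j=m-1$, it leads to $(0,1)$ when $\gamma'=0$, and to the final vertex when $\gamma'=1$.

Each round of $m$ edges increments the counter, and the final vertex is reached on overflow. So there is exactly one valid path, and it has $mr^m$ edges. By Lemma 8,
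$$0<\mathbb P_C(L_0)\le2^{-mr^m},$$
which gives the bound on the denominator. The alphabet $\{q^ma-p^mc:0\le a,c<r\}$ has at most $r^2$ letters, and $\mu=(r-1)q^m$. Finally, $\kappa\le r^{2(m+1)}\le r^{4m}$, and $\mu/q<q^m$. ∎

*Proof of Theorem 3(2).* For membership, use the transition rule of Definition 5 on the state set $(Z\cap\frac1b\mathbb Z)\cup\{\bot\}$, sending transitions that leave this set to $\bot$. By (3), the resulting automaton has the same language as $\mathcal A_Z$. Its description has exponential length and can be generated in polynomial space. Run the polylogarithmic-space procedure of Proposition 1 on it, regenerating input bits when they are needed.

For hardness, we reduce from the following PSPACE-complete problem. We are given $m$ in unary and a deterministic Turing machine with tape alphabet $\{0,1\}$, working on $m$ cells that initially contain $0$. The question is whether it accepts. We may assume that it resets all cells to $0$ before accepting.

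Store the tape in a queue with $r=2$, and simulate one step by a round of $m$ edges. A vertex records the control state, the head position and the position within the round. Once the scanned cell has been read, it also records the next control state and head position. Other cells are copied by edges $(a,a)$. The scanned cell is updated by an edge $(a,c)$ according to the transition table. A round that enters the accepting state ends in the final vertex. The graph has polynomial size, and it has a valid path exactly when the machine accepts.

To use only three rewards, put $\ell=2m-1$. Replace each edge $(a,c)$ by two consecutive transitions emitting $q^\ell a$ and $-p^\ell c$, and let the trap emit $0$ and $q^\ell$. The alphabet is $\{0,q^\ell,-p^\ell\}$. A path to the final vertex now has sum $q^\ell\sum_i(a_i-c_{i-m})\lambda^{2i}$. As in Lemma 8, $\mathbb P_C(L_0)>0$ exactly when there is a valid path. ∎

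## 4 Arbitrary discount factors

Now fix a real $\lambda\in(0,1)$, on which all constants may depend. Rewards are still integers and transition probabilities are still rational.

By Lemma 4(1) and (1), targets outside $\mathbb Q(\lambda)$ have probability zero, so we assume $t\in\mathbb Q(\lambda)$. If $\lambda$ is algebraic of degree $D$, the target is given by its coordinates in the basis $1,\lambda,\dots,\lambda^{D-1}$. Otherwise it is given as $A(\lambda)/B(\lambda)$, by the coefficient lists of $A,B\in\mathbb Z[X]$.

**Theorem 9 (Classification of discount factors).**

1. *If $\lambda$ is transcendental, then $\mathbb P_C(L_t)$ is rational and computable in polynomial time.*
2. *If $\lambda$ is algebraic and has no conjugate of modulus one, then $\mathbb P_C(L_t)$ is rational and computable in time polynomial in $n\cdot\mu$. Deciding whether $\mathbb P_C(L_t)>\theta$ is PSPACE-complete.*
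3. *If $\lambda$ is algebraic and has a conjugate of modulus one, then there are an alphabet, a constant $\varepsilon>0$, and four-state chains $C_y$ for $y\in[0,1]\cap\mathbb Q$, with the following property. Either some $\mathbb P_{C_y}(L_0)$ is irrational, or for infinitely many $y$ its denominator has at least $2^{2^{\varepsilon|C_y|}}$ bits.*

*Hence the probability is always rational and computable in pseudo-polynomial time if and only if $\lambda$ is not an algebraic number with a conjugate of modulus one.*

For example, item 2 applies to $1/\sqrt2$ and $(\sqrt5-1)/2$. Item 3 applies to the reciprocal of every Salem number.

### 4.1 Discount factors with exact algorithms

*Proof of Theorem 9(1).* An ultimately periodic word $w$ has a rational generating function $w(X)=\sum_iw[i]X^i$. As $\lambda$ is transcendental, $w\in U_t$ if and only if $w(X)=A/B$. So $U_t$ has at most one element.

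Suppose that this element has period $h$. Then $(1-X^h)A/B$ is a polynomial of degree at most $h+\deg A$, where we put $\deg0=0$. Hence $w[j+h]=w[j]$ for all $j>\deg A$.

For each $h\le|S|$, test by division whether $(1-X^h)A/B$ is a polynomial. If so, check whether the first $\deg A+h+1$ coefficients of the series $A/B$ belong to $\Sigma$. If no $h$ passes both tests, return $0$, by Lemma 4(1). Otherwise we have found $U_t=\{w\}$, which is recognized by a safety automaton with $\deg A+h+2$ states. Lemma 4(2) and Proposition 1 complete the proof. ∎

For algebraic $\lambda$, we use a filter that bounds the residual at every place where $\lambda$ is contracting. The details are in Appendix A.

**Lemma 10.** *Let $\lambda$ be algebraic of degree $D$, with no conjugate of modulus one. There is a filter $Z\subset\mathbb Q(\lambda)$ with polynomial-time membership test such that:*

1. *every element of $R$ has $O(n)$ bits;*
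2. *if $U_t$ contains a word of period $h$, then $|R|=O((n+h)\mu^D)$.*

*Proof of Theorem 9(2).* Use the algorithm of Theorem 2, with Lemma 10 in place of (3) and Lemma 6. Membership in PSPACE follows as in Theorem 3, using as states all elements of $Z$ whose length is within the bound of Lemma 10(1).

For hardness, take the queue graph with $r=2$ from the proof of Theorem 3(2). Fix an integer $\ell\ge D$ with $\lambda^\ell<1/2$. Compute integers $Q\ge1$ and $\gamma_0,\dots,\gamma_{D-1}$, each of $O(m)$ bits, such that $Q\lambda^{\ell m}=\sum_{j<D}\gamma_j\lambda^j$. Replace an edge $(a,c)$ by $\ell$ consecutive transitions emitting
$$Qa-c\gamma_0,\ -c\gamma_1,\ \dots,\ -c\gamma_{D-1},\ 0,\ \dots,\ 0,$$
and let the trap emit $0$ and $1$. A path to the final vertex has sum $Q\sum_i(a_i-c_{i-m})\lambda^{\ell i}$. A nonzero polynomial with coefficients in $\{-1,0,1\}$ has no root in $(0,1/2)$. So this sum vanishes exactly for valid paths. ∎

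### 4.2 Conjugates of modulus one

Call a pair of finite words $(u,u')$ an *$m$-bridge* if
$$\mathrm{DS}(u\,0^m\,u')=0\quad\text{and}\quad\mathrm{DS}(u')\ne0.$$
A bridge carries a nonzero residual across $m$ zeros and then cancels it. With a conjugate of modulus one this is always possible, but it takes exponentially long. The proof is in Appendix A.

**Lemma 11 (Bridges).** *Let $\lambda$ be algebraic with a conjugate of modulus one. There are an alphabet $\Sigma=\{-M,\dots,M\}$ and constants $c>0$ and $\rho>1$ such that, for every $m\ge1$:*

1. *there is an $m$-bridge over $\Sigma$;*
2. *every $m$-bridge $(u,u')$ over $\Sigma$ satisfies $|u'|\ge c\rho^m$.*

*Proof of Theorem 9(3).* The chain $C_y$ has states $s_1,\dots,s_4$ and starts in $s_1$.

- In $s_1$ and $s_3$, with probability $1/2$ it emits a uniformly random letter and stays. Otherwise it emits $0$ and moves to the next state.
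- In $s_2$ it emits $0$. It stays with probability $y$, and otherwise moves to $s_3$.
- In $s_4$ it emits $0$ forever.

For $y<1$, the emitted word is almost surely $u\,0^{j+2}\,u'\,0^\omega$. Here $u$, $j$ and $u'$ are independent, the value $j$ has probability $(1-y)y^j$, and $u,u'$ have the same law, which does not depend on $y$.

Put $\Phi(y)=\mathbb P_{C_y}(L_0)$ and $G=\Phi(1)$. Then $G$ is the probability that $\mathrm{DS}(u)=0$. Let $H_j$ be the probability that $(u,u')$ is a $(j+2)$-bridge. For $y<1$,
$$\Phi(y)=G^2+(1-y)\Psi(y),\qquad\text{where }\Psi(y)=\sum_{j\ge0}H_jy^j.\tag{5}$$
Every finite word has positive probability, and $|u'|\ge x$ has probability at most $2^{-x}$. So Lemma 11 gives $0<H_j\le2^{-c\rho^j}$.

For $k\ge2$, consider the finite difference
$$\Delta_k=\sum_{i=0}^k(-1)^{k-i}\binom ki\Psi\Bigl(\frac i{2k}\Bigr).$$
By the mean value theorem for finite differences, $\Delta_k=(2k)^{-k}\Psi^{(k)}(\xi)$ for some $\xi\in[0,1/2]$. Moreover,
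$$0<\Psi^{(k)}(\xi)=k!\sum_{j\ge k}\binom jkH_j\,\xi^{j-k}\le\frac{k!\,2^{-c\rho^k}}{(1-\xi)^{k+1}}\le k!\,2^{k+1}\,2^{-c\rho^k}.$$
Since $k!\le k^k$, we get $0<\Delta_k\le2^{1-c\rho^k}$.

Suppose that $\Phi(y)$ is rational for all rational $y\in[0,1]$. Let $g$ be the denominator of $G$, and $b_i$ that of $\Phi(i/2k)$. By (5), the denominator of $\Delta_k$ divides $g^2\prod_{i=0}^k(2k-i)b_i$. Therefore
$$g^2(2k)^{k+1}\prod_{i=0}^kb_i\ \ge\ 2^{c\rho^k-1}.$$
For every large $k$, some $b_i$ thus has $2^{\Omega(k)}$ bits, whereas $|C_{i/2k}|=O(\log k)$. These denominators are unbounded as $k$ grows, so they come from infinitely many different chains. ∎

## 5 TDS objectives in Markov decision processes

In a Markov decision process (MDP), a strategy chooses at every step an action, which determines a reward and a distribution on successor states. The infimum over strategies of the probability of $L_t$ is computed in [5] in time polynomial in the MDP and in $|\Sigma|\cdot bq^2\mu$. The same argument works with our smaller automaton.

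**Corollary 12.** *For rational $\lambda$ and $t$ and a finite MDP, the infimum probability of $L_t$ can be computed in time polynomial in $n\cdot\kappa$. So can an optimal deterministic strategy with $\kappa\, n^{O(1)}$ memory states.*

*Proof.* Run the search from the proof of Theorem 2, with $S$ the state set of the MDP. Suppose first that it stops early. Any memoryless deterministic strategy induces a chain on $S$, and so achieves probability $0$.

Otherwise, compute on the product with $\mathcal A_Z$ a memoryless deterministic strategy $\alpha$ that minimizes the probability of $L(\mathcal A_Z)$ among all strategies [2, Sec. 10.6]. It induces a finite chain. By Lemma 4(2), every strategy $\beta$ satisfies
$$\mathbb P^\alpha(L_t)=\mathbb P^\alpha(L(\mathcal A_Z))\le\mathbb P^\beta(L(\mathcal A_Z))\le\mathbb P^\beta(L_t).\qquad∎$$

**Remark.** No such memory bound holds for maximization. For $\lambda=1/2$, $\Sigma=\{0,1\}$ and $t=3^{-j}$, the language $L_t$ is a single word with least period $2\cdot3^{j-1}$. Consider the one-state MDP that offers both rewards. By Lemma 4(1), a strategy needs at least $2\cdot3^{j-1}$ memory states to achieve positive probability.

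## 6 Conclusion

The stochastic TDS problem is polynomial in the encodings of the chain, the discount factor and the target. Its dependence on the rewards is governed, up to a polynomial, by $\kappa$. Exact pseudo-polynomial algorithms exist for all real discount factors except the algebraic ones with a conjugate of modulus one.

For those exceptions, we have not determined which alternative of Theorem 9(3) holds, nor whether positivity of the probability is decidable. Our results do not address the original TDS problem.

## References

1. S. Akiyama, J. M. Thuswaldner, T. Zaïmi. Comments on the height reducing property II. arXiv:1403.7480.
2. C. Baier, J.-P. Katoen. *Principles of Model Checking*. MIT Press, 2008.
3. S. Bansal, S. Chaudhuri, M. Y. Vardi. Comparator automata in quantitative verification. *Logical Methods in Computer Science*, 2022.
4. S. J. Berkowitz. On computing the determinant in small parallel time using a small number of processors. *Information Processing Letters* 18, 1984.
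5. N. Bertrand, P. Ghorpade, S. Rajasekaran, S. Rubin, M. Y. Vardi. The stochastic target discounted-sum problem. arXiv:2609.03670.
6. E. Bombieri, W. Gubler. *Heights in Diophantine Geometry*. Cambridge University Press, 2006.
7. U. Boker, T. A. Henzinger, J. Otop. The target discounted-sum problem. LICS 2015. Extended version: arXiv:2511.22979.
8. A. Borodin. On relating time and space to size and depth. *SIAM Journal on Computing* 6, 1977.
9. M. Cadilhac, D. Chistikov, G. Zetzsche. Rational subsets of Baumslag–Solitar groups. ICALP 2020.
10. C. Frougny, E. Pelantová. Two applications of the spectrum of numbers. arXiv:1512.04234.
11. P. J. Grabner. Purity results for some arithmetically defined measures. arXiv:1908.09023.
12. C. Haase, S. Kiefer. The odds of staying on budget. ICALP 2015. arXiv:1409.8228.
13. R. Tang, Y. Zhang, Y. Xia. Stateless affine reachability over the integers is PSPACE-complete. arXiv:2612.48561.

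## A Proofs

Let $K=\mathbb Q(\lambda)$ have degree $D$. We use the following standard facts on its places; see [6, Chap. 1] for background.

- At an archimedean place, $|z|_v=|\sigma(z)|$ for an embedding $\sigma\colon K\to\mathbb C$.
- At a finite place, $|\cdot|_v$ is ultrametric and integers have absolute value at most $1$.
- An element is an algebraic integer exactly when $|z|_v\le1$ at all finite places.
- The algebraic integers form a lattice of rank $D$ under the archimedean embeddings.

*Proof of Lemma 10.* Call a place *contracting*, *neutral* or *expanding* according as $|\lambda|_v$ is less than, equal to or greater than $1$. Only finitely many places are not neutral. By hypothesis, all neutral places are finite.

Let $Z$ be the set of $z\in K$ such that, at every contracting place $v$,
$$|z|_v\le\frac{\mu}{1-|\lambda|_v}\ \text{ if $v$ is archimedean},\qquad|z|_v\le1\ \text{ if $v$ is finite}.$$
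The set $Z$ is bounded in $\mathbb R$, because the given real embedding is contracting. The discounted sum of an ultimately periodic word is given by a rational expression in $\lambda$. Its series converges to the same expression at every contracting place, so the sum lies in $Z$. Thus $Z$ is a filter. Testing membership amounts to finitely many comparisons and valuations at fixed places of a fixed number field, which takes polynomial time.

*Item 1.* Let $z\in R$. At contracting places, $z$ is bounded by the definition of $Z$. At the other places, (2) gives $|z|_v\le\max\{1,|t|_v\}$ if $v$ is finite, and $|z|_v\le|t|_v+\mu/(|\lambda|_v-1)$ if $v$ is archimedean.

Choose a positive integer $b=2^{O(n)}$ such that $bt$ is an algebraic integer. Then $bz$ is an algebraic integer whose conjugates have modulus at most $2^{O(n)}$. So $z$ has $O(n)$ bits, and in particular $R$ is finite.

*Item 2.* At each expanding place, $|t|_v\le2^{O(n)}$. Hence there is $e=O(n)$ with $|\lambda^{-i}t|_v\le1$ for all $i\ge e$ and all expanding $v$. Divide the live words into at most $e+h$ classes: one for each length below $e$, and one for each residue modulo $h$ of the remaining lengths.

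For $u,u'$ in the same class, put
$$\delta=\operatorname{res}(u)-\operatorname{res}(u'),\qquad\tau=\lambda^{-|u|}t-\lambda^{-|u'|}t.$$
We bound $\delta$ at every place $v$.

- If $v$ is contracting, the definition of $Z$ gives $|\delta|_v\le1$ in the finite case and $|\delta|_v=O(\mu)$ in the archimedean case.
- If $v$ is expanding, then either $\tau=0$ or both terms of $\tau$ have absolute value at most $1$. So (2) gives the same two bounds.
- If $v$ is neutral, it is finite. Since $|u|\equiv|u'|\pmod h$, (1) gives $\tau\in(1-\lambda^h)t\cdot\mathbb Z[\lambda^{\pm1}]\subseteq\mathbb Z[\lambda^{\pm1}]$. By (2), $\delta\in\mathbb Z[\lambda^{\pm1}]$, so $|\delta|_v\le1$.

Thus $\delta$ is an algebraic integer all of whose conjugates are $O(\mu)$. There are $O(\mu^D)$ such numbers, so each class contributes $O(\mu^D)$ residuals. ∎

*Proof of Lemma 11.* Let $f=\sum_{i=0}^Df_iX^i$ be the minimal polynomial of $\lambda$ over $\mathbb Z$, and let $\alpha$ be a root of modulus one. Then $\alpha^{-1}=\bar\alpha$ is also a root. So $X^Df(1/X)$ vanishes at $\alpha$ and is a scalar multiple of $f$. In particular, $1/\lambda$ is a conjugate of $\lambda$. Put $F=\sum_i|f_i|$ and $M=(D+1)F$.

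*Item 1.* Let $J=\{0,\dots,m+D-1\}$. By Dirichlet's simultaneous approximation theorem, there is an integer $N\ge1$ such that $N\operatorname{Re}(\alpha^j)$ is at distance less than $1/F$ from an integer for every $j\in J$. For $j\in\mathbb Z$, define
$$\varphi(j)=\max\{0,\ N-\operatorname{dist}(j,J)\},$$
and let $g_j$ be an integer nearest to $\varphi(j)\operatorname{Re}(\alpha^j)$. Then $g=\sum_jg_jX^j$ is a Laurent polynomial with $g_0=N$.

Write $w=fg=\sum_jw_jX^j$. Since $f(\alpha^{-1})=0$, we have $\sum_if_i\operatorname{Re}(\alpha^{j-i})=0$. Hence
$$w_j=\sum_{i=0}^Df_i\Bigl(g_{j-i}-\varphi(j)\operatorname{Re}(\alpha^{j-i})\Bigr).$$
As $\varphi$ is $1$-Lipschitz, each bracket is at most $D+\frac12$ in absolute value. So $|w_j|\le M$. If $D\le j<D+m$, then all the indices $j-i$ lie in $J$, and each bracket is less than $1/F$ in absolute value. The integer $w_j$ is then $0$.

Let $u=w_{-N}\cdots w_{D-1}$ and $u'=w_{D+m}\cdots w_{m+2D+N}$. These words contain all nonzero coefficients of $w$, so
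$$\mathrm{DS}(u0^mu')=\lambda^Nf(\lambda)g(\lambda)=0.$$

Suppose that $\mathrm{DS}(u')=0$. Then also $\mathrm{DS}(u)=0$, so $w^-=\sum_{j<D}w_jX^j$ vanishes at $\lambda$. Hence $w^-=fg^-$ for some $g^-\in\mathbb Q[X^{\pm1}]$. Comparing highest terms shows that $g^-$ has only negative exponents.

Now $f\cdot(g-g^-)=w-w^-$ has only exponents at least $D+m$. Since $f(0)\ne0$, the same holds for $g-g^-$. But the constant coefficient of $g-g^-$ is $N\neq0$, a contradiction. So $(u,u')$ is an $m$-bridge.

*Item 2.* Let $(u,u')$ be any $m$-bridge, and put $z=\mathrm{DS}(u')\ne0$. Then
$$z=\sum_{j<|u'|}u'[j]\,\lambda^j=-\lambda^{-m}\sum_{j=1}^{|u|}u[\,|u|-j\,]\,\lambda^{-j}.$$
At each finite place, one of these two expressions shows that $|z|_v\le1$. So $z$ is a nonzero algebraic integer, and $\prod_\sigma|\sigma(z)|\ge1$, where $\sigma$ ranges over the $D$ embeddings of $K$.

If $|\sigma(\lambda)|\le1$, the first expression gives $|\sigma(z)|\le M|u'|$. If $|\sigma(\lambda)|>1$, the second gives
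$$|\sigma(z)|\le\frac{M\,|\sigma(\lambda)|^{-m}}{|\sigma(\lambda)|-1}.$$
One embedding sends $\lambda$ to $1/\lambda$. Multiplying these bounds yields $1\le c_0\,|u'|^D\lambda^m$, for a constant $c_0$ depending only on $\lambda$. The claim follows with $\rho=\lambda^{-1/D}$ and $c=c_0^{-1/D}$. ∎
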